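\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Hypergraph matching and the Berge-F\"uredi-Meyniel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Berge, F\"uredi and Meyniel conjectured in the 1980s that a linear hypergraph in which every vertex has at most $\Delta$ neighbors can be edge-colored with $\Delta+1$ colors. This would contain both Vizing's theorem and the Erd\H{o}s-Faber-Lov\'asz conjecture. For all large $\Delta$, we prove the fractional form of the conjecture, with no restriction on the edge sizes: some random matching contains each edge with probability at least $1/(\Delta+1)$. For large $\Delta$ we also prove the conjecture itself when there are no edges of size two, and more generally when each vertex lies in at most $(1-\eps)\Delta$ edges.
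\end{abstract}

\section{Introduction}
Throughout, $H=(V,E)$ is a finite hypergraph whose edges have at least two vertices. It is \emph{linear} if any two edges share at most one vertex. A \emph{$k$-edge} is an edge of size $k$, and we write $r(e)=|e|-1$. We let $N(e)$ be the set of other edges that meet $e$. For a function $\omega$ and a set $T$, we write $\omega(T)=\sum_{i\in T}\omega_i$.

A matching is a set of pairwise disjoint edges. A fractional matching is a function $x:E\to[0,1]$ with $\sum_{e\ni v}x(e)\le1$ for all $v$. The chromatic index $\chi'(H)$ is the least number of matchings that cover $E$.

\paragraph{Rounding fractional matchings.}
Given $x$, how likely can each edge be made to appear in a random matching $M$? F\"uredi, Kahn \& Seymour \cite{fks} conjectured that one can achieve
\begin{equation}\label{fks}
\Pr(e\in M)\ge \frac{x(e)}{|e|-1+1/|e|},
\end{equation}
and proved this for uniform hypergraphs. Anegg, Angelidakis \& Zenklusen \cite{aaz} obtained the denominator $|e|-(|e|-1)x(e)$, which gives \eqref{fks} for edges with $x(e)\ge1/|e|$. Bansal \& Harris \cite{bh} proved \eqref{fks} for edges of size at most three, and obtained a denominator below $|e|$ in general. The main difficulty in these works is the interaction between edges of different sizes.

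For graphs, \eqref{fks} is the fractional form of Shannon's bound $3\Delta/2$ on the chromatic index of a multigraph. For simple graphs, Vizing's theorem gives the much better bound $\Delta+1$. We study the hypergraph counterpart of this improvement.

\paragraph{The BFM Conjecture.}
Call $H$ \emph{$\Delta$-bounded} if it is linear and
\[
\sum_{e\ni v}r(e)\le\Delta\qquad\text{for all }v\in V.
\]
The sum counts the vertices that share an edge with $v$. The following was proposed independently by Berge \cite{berge}, F\"uredi \cite{furedi} and Meyniel (unpublished). We state it together with its fractional relaxation.

\begin{conjecture}[BFM conjecture]\label{bfm}
Let $H$ be $\Delta$-bounded.

(Integral) We have $\chi'(H)\le\Delta+1$.

(Fractional) There is a random matching $M$ with $\Pr(e\in M)\ge\frac1{\Delta+1}$ for every edge $e$.
\end{conjecture}

Both forms are tight for complete graphs of odd order, for projective planes, and for the \emph{near-pencil}, which consists of a $\Delta$-edge and the $2$-edges joining it to one further vertex. To compare with \eqref{fks}, note that $x(e)=r(e)/\Delta$ is a fractional matching and that
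\[
\frac1{\Delta+1}=\frac{x(e)}{|e|-1+x(e)}.
\]
So the fractional form asks for more than \eqref{fks} exactly when $x(e)<1/|e|$.

Every linear hypergraph is $(|V|-1)$-bounded, and the case $\Delta=|V|-1$ is the Erd\H{o}s-Faber-Lov\'asz conjecture. For this case, Kahn \& Seymour \cite{ks} proved the fractional form, Kahn \cite{kahn92} proved the integral form asymptotically, and Kang, Kelly, K\"uhn, Methuku \& Osthus \cite{efl} proved it for large $|V|$. See \cite{survey} for further history.

Much less is known when $|V|$ is unrelated to $\Delta$. Besides Vizing's theorem, the conjecture holds for intersecting hypergraphs \cite{furedi}. Bretto, Faisant \& Hennecart \cite{bfh1,bfh2} proved it under various conditions on sizes and degrees, for example when every edge $e$ has a vertex of degree at most $|e|$. For large $\Delta$ and edge sizes between three and a constant, it follows from Theorem~\ref{kahn} below. To our knowledge, even the fractional form was open for general edge sizes and large $\Delta$.

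\section{Our results}

\begin{theorem}\label{main1}
There is a constant $\Delta_0$ such that the fractional form of Conjecture~\ref{bfm} holds for all $\Delta\ge\Delta_0$. Equivalently, for any weights $w:E\to\mathbb R_{\ge0}$, a $\Delta$-bounded hypergraph has a matching $M$ with $(\Delta+1)\,w(M)\ge w(E)$.
\end{theorem}

\begin{theorem}\label{main2}
For every $\eps>0$ the following holds for all large $\Delta$. If $H$ is $\Delta$-bounded and each vertex lies in at most $(1-\eps)\Delta$ edges, then $\chi'(H)\le\Delta+1$.
\end{theorem}

We prove Theorem~\ref{main1} in Sections~\ref{bigsec} and~\ref{graphsec}, and Theorem~\ref{main2} in Section~\ref{intsec}. The case $\Delta=|V|-1$ of Theorem~\ref{main2} was known, even for list coloring \cite{codeg}.

\begin{corollary}
For large $\Delta$, the integral form of Conjecture~\ref{bfm} holds for all hypergraphs without $2$-edges, and hence for all uniform hypergraphs. Every $\Delta$-bounded hypergraph has $\chi'(H)\le(1+o(1))\Delta$.
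\end{corollary}
\begin{proof}
Without $2$-edges, each vertex lies in at most $\Delta/2$ edges. Graphs are covered by Vizing's theorem. For the last claim, apply Theorem~\ref{main2} with $\lceil\Delta/(1-\eps)\rceil$ in place of $\Delta$.
\end{proof}

We do not settle small $\Delta$, or the exact integral form when some vertices lie in nearly $\Delta$ edges.

\paragraph{Intuition.}
From now on $H$ is $\Delta$-bounded and
\[
n=\Delta+1.
\]
Call an edge \emph{big} if it has at least three vertices. For Theorem~\ref{main1}, we first sample a matching of big edges, with exact marginals and weak correlations. We then choose a point in the matching polytope of the $2$-edges that survive.

A $2$-edge that survives must be given extra weight, to make up for the outcomes in which it is blocked. There is room for this on average, because a big edge occupies each of its vertices with probability $1/n$ but counts at least twice towards $\Delta$. The difficulty is the fluctuation around the average, which must be absorbed by the single spare unit in $\Delta+1$. A second moment estimate shows that about $3/4$ of a unit usually suffices. There are two exceptions. Near-pencils need an exact computation, and vertices with a few frequently covered neighbors need to share their spare units with other vertices.

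\subsection{Tools}
Besides the Chernoff and McDiarmid inequalities and the Lov\'asz Local Lemma, we use the following results.

\begin{theorem}[\cite{ed65}]\label{edmonds}
A non-negative function $y$ on the edges of a graph is a convex combination of matchings if and only if $\sum_{e\ni v}y_e\le1$ for all vertices $v$, and $\sum_{e\subseteq A}y_e\le(|A|-1)/2$ for all vertex sets $A$ of odd size.
\end{theorem}

\begin{theorem}[\cite{ed70}]\label{poly}
For a monotone submodular function $\phi$ with $\phi(\emptyset)=0$, let $P(\phi)=\{x\ge0: x(T)\le\phi(T)\text{ for all }T\}$. Then $P(\phi_1+\phi_2)=P(\phi_1)+P(\phi_2)$.
\end{theorem}

\begin{theorem}[\cite{kahn96}]\label{kahn}
For fixed $k$ and $\eps>0$ and large $D$, a linear hypergraph with edges of size at most $k$ and degrees at most $D$ can be edge-colored from any lists of size at least $(1+\eps)D$.
\end{theorem}

\begin{theorem}[\cite{kp}]\label{kp}
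Let a graph have sufficiently large maximum degree $D$. Let $\omega(v)$ be the size of the largest clique containing $v$. The graph can be colored from any lists with
\[
|L(v)|\ge\omega(v)+\log^{10}D\qquad\text{and}\qquad |L(v)|\ge\tfrac{329}{330}(\deg(v)+1)+\tfrac1{330}\,\omega(v)\qquad\text{for all }v.
\]
\end{theorem}

\section{A random matching of the big edges}\label{bigsec}

\begin{proposition}\label{bigprop}
Let $0<\eps<0.01$ and let $n$ be large. There is a random matching $M$ of big edges, covering a vertex set $S$, with the following properties.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item $\Pr(f\in M)=1/n$ for every big edge $f$.
\item $\Pr(F\subseteq M)\le\prod_{f\in F}(1+\eps|f|^{1/4})/n$ for every set $F$ of at most $n^{1/10}$ big edges.
\item $|\Cov(\one_{u\in S},\one_{v\in S})|\le\eps$ for all vertices $u\ne v$.
\item $\Pr(u\in S\mid f\in M)\le0.6$ whenever $|f|>n/2$ and $u\notin f$.
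\end{enumerate}
\end{proposition}

Fix an integer $k_0$ which is large in terms of $\eps$. A big edge is \emph{long} if it has more than $k_0$ vertices, and \emph{short} otherwise. We sample the two kinds separately; this division by size follows \cite{kahn92}.

\subsection{Long edges}
We use the method of exact selection from online contention resolution \cite{efgt}. Let $L=\lceil\exp(n^{1/9})\rceil$ and $p=1/(nL)$. Each long edge $f$ has $L$ \emph{trials}, at times $i/(L\,r(f))$ for $i=1,\dots,L$. We process the trials in order of time, breaking ties in a fixed way.

An edge is \emph{free} if it is disjoint from all edges selected so far. For a trial of $f$, let $a$ be the probability that $f$ is free just before it. We activate the trial independently with probability $\min(1,p/a)$, and we select $f$ if the trial is activated and $f$ is free. Let $M_1$ be the resulting matching.

Each trial selects its edge with probability $\min(a,p)$. So by time $t$, an edge $f$ has been selected with probability at most $\min(1,r(f)t)/n$, and a vertex has been covered with probability at most $t$.

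For an edge $e$, write $r=r(e)$, $k=r+1$ and $d=\Delta/r$. We have
\begin{equation}\label{budget}
\sum_{g\in N(e)}r(g)/r\le k(d-1)=\Delta+d-k.
\end{equation}
When $d>k$, we need to improve on the resulting union bound. Let $c_0=1/5000$.

\begin{lemma}\label{gain}
Suppose that $d>k$ and let $x=1-k/d$. The probability that some edge of $N(e)$ is selected by time $1/r$ is at most $(\Delta+d-k)/n-c_0x$.
\end{lemma}
\begin{proof}
For long $g\in N(e)$, let $b_g=r(g)/(rn)$ and $m_g=\min(b_g,1/n)$. The probability in question is at most $\sum_g m_g$ minus the probability that at least two edges of $N(e)$ are selected by time $1/r$. So we may assume that $\zeta:=k(d-1)/n-\sum_g m_g$ is less than $x/100$. By \eqref{budget}, $\sum_g(b_g-m_g)\le\zeta$. Hence the set $\mathcal G$ of those $g$ with $r(g)\le2r$ has $m(\mathcal G)\ge k(d-1)/n-2\zeta\ge0.9$.

Fix $g\in\mathcal G$. The edges of $\mathcal G$ through $g\cap e$ have total mass at most $(d-1)/n$. By linearity, at most $r\cdot r(g)$ other edges of $\mathcal G$ meet $g$. So the edges of $\mathcal G$ disjoint from $g$ have mass at least
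\[
\frac{r(d-1-r(g))}{n}-2\zeta=\frac{x\Delta}{n}-\frac{r(r(g)-r)}{n}-2\zeta.
\]
As $r^2<n$, we have $m_g\,r(r(g)-r)/n\le b_g-m_g$. Therefore the sum of $m_gm_{g'}$ over ordered pairs of disjoint edges in $\mathcal G$ is at least $0.9(x\Delta/n-2\zeta)-\zeta\ge x/2$.

Take such a pair, and let $t_0=1/(12r)$. As $|e\cup g\cup g'|\le6r$, with probability at least $1/2$ no vertex of this set is covered by time $t_0$. In such an outcome, no trial of $g$ or $g'$ up to time $t_0$ is activated. If we activate one such trial of each, then $g$ and $g'$ are selected and nothing else changes up to time $t_0$. This map on outcomes is injective, and it multiplies probabilities by at least $p^2$.

The edge $g$ has at least $b_g/(24p)$ trials up to time $t_0$, and similarly for $g'$. So with probability at least $m_gm_{g'}/1152$, the edges of $N(e)$ selected by time $t_0$ are exactly $g$ and $g'$. These events are disjoint for different unordered pairs, so their union has probability at least $x/4608$.
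\end{proof}

\begin{lemma}\label{long}
The matching $M_1$ satisfies (P1) and (P2) for long edges. If $|f|>n/2$ and $u\notin f$, then $M_1$ covers $u$ with probability at most $0.01$ given $f\in M_1$. A short edge $e$ is disjoint from $M_1$ with probability at least $\max(1-|e|/k_0,\,c_0/4)$.
\end{lemma}
\begin{proof}
Consider trial $i$ of a long edge $e$, and let $\varphi=i/L$. By \eqref{budget}, and counting the earlier trials of $e$ itself,
\begin{equation}\label{union}
a\ge1-\varphi-\varphi(d-k)/n+p.
\end{equation}
If $d>k$, then $(d-k)/n\le x/r\le c_0x/2$, and Lemma~\ref{gain} gives
\begin{equation}\label{better}
a\ge c_0x-(d-k)/n+p\ge c_0x/2+p\ge(d-k)/n+p.
\end{equation}
Averaging the two bounds when $d>k$, we see that $a\ge(1-\varphi)/2+p$ in all cases. So every trial selects its edge with probability exactly $p$, which gives (P1).

Let $K(e)/n$ be the sum of the activation probabilities of the first $L-1$ trials of $e$. We always have $K(e)\le2\sum_{j<L}1/j\le3n^{1/9}$. If $r\le n^{0.49}$, then $x\ge1/2$ and \eqref{better} gives $K(e)\le4/c_0$. In either case $K(e)\le\eps|e|^{1/4}/2$. Treating the last trials separately,
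\begin{equation}\label{spread1}
\Pr(F\subseteq M_1)\le|F|\,p+\prod_{f\in F}K(f)/n.
\end{equation}
Since $|F|p\le n^{-|F|}$ for $|F|\le n^{1/10}$, this gives (P2).

If $|f|>n/2$, then \eqref{union} gives $K(f)\le3$. Summing \eqref{spread1} over the pairs $\{f,g\}$ with $u\in g$ gives $O(k_0^{-3/4}/n)$, which proves the second claim.

Finally, $M_1$ covers each vertex with probability at most $1/k_0$. This gives the bound $1-|e|/k_0$. If $k_0/2<|e|\le k_0$, then all trials end by time $1/r(e)$, and Lemma~\ref{gain} gives the bound $c_0/4$ as in \eqref{better}.
\end{proof}

\subsection{Short edges}
In this subsection, implied constants may depend on $k_0$. The next process is a continuous form of the nibble with equalizing coin flips (see \cite{mr}).

\begin{lemma}\label{short}
Let $p_e=O(1/n)$ be positive weights on the short edges, with $\sum_{e\ni v}p_e\le0.55$ for all $v$. There is a random matching $M_2$ with $\Pr(e\in M_2)=p_e$ and $\Pr(F\subseteq M_2)\le(1+o(1))\prod_{e\in F}p_e$ for $|F|\le n^{1/10}$. The events that two distinct vertices are covered have covariance $o(1)$.
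\end{lemma}
\begin{proof}
We run a Markov process for time $t\in[0,2]$. All vertices start alive, and an edge is alive if all its vertices are. Let $\lambda_e(t)=1.5\,p_e\exp(r(e)t)$, and let $\Lambda_v(t)$ be the sum of $\lambda_e(t)$ over alive edges $e\ni v$. An alive edge is \emph{active} if $\Lambda_v\le1$ for all its vertices $v$. Each active edge fires at rate $\lambda_e(t)$ and kills its vertices. Each alive vertex also dies on its own, at the rate that makes its total death rate exactly $1$.

By linearity, two vertices die together at rate $O(1/n)$. So while a set $W$ is alive, the first death in $W$ occurs at a rate between $|W|-O(|W|^2/n)$ and $|W|$, whatever the history. In particular,
\begin{equation}\label{alive}
\Pr(W\text{ is alive at time }t)=\exp\bigl(-|W|t+O(|W|^2/n)\bigr).
\end{equation}
Condition on a set $W\ni v$ of size at most $k_0$ being alive at time $t$. All but $O(1)$ edges through $v$ meet $W$ only in $v$. So by \eqref{alive}, $\Lambda_v(t)$ has mean $y_v+O(1/n)$ and variance $O(1/n)$, where $y_v=1.5\sum_{e\ni v}p_e\le0.825$. By Chebyshev's inequality, an alive edge is active with probability $1-O(1/n)$. Integrating over $t$, the edge $e$ fires with probability $(1+O(1/n))zp_e$, where $z=1.5(1-\exp(-2))>1$.

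For disjoint edges $e_1,\dots,e_j$ to fire at times $t_1<\dots<t_j$, the set $e_i\cup\dots\cup e_j$ must stay alive between $t_{i-1}$ and $t_i$, where $t_0=0$. So the density of this event is at most $\exp(O(j^2/n))\prod_i\lambda_{e_i}(t_i)\exp(-|e_i|t_i)$. Hence they all fire with probability at most $\exp(O(j^2/n))\prod_i zp_{e_i}$. Form $M_2$ by keeping each fired edge $e$ independently with probability $p_e/\Pr(e\text{ fires})=(1+O(1/n))/z$. This gives the first two claims.

Each vertex is in one of three states: alive, killed by an edge, or dead on its own. By the above, an alive vertex $v$ moves to the last two states at rates $y_v$ and $1-y_v$, up to errors of expected size $o(1)$. Two vertices move together at rate $O(1/n)$. So their joint law satisfies the forward equations of two independent chains up to $o(1)$, and is within $o(1)$ of a product law. The independent thinning preserves this.
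\end{proof}

\paragraph{Proof of Proposition~\ref{bigprop}.}
For a short edge $e$, define $p_e$ by $p_e\Pr(e\text{ is disjoint from }M_1)=1/n$. By Lemma~\ref{long} we have $np_e\le1+\frac\eps4|e|^{1/4}$; use the first bound there if $|e|\le\sqrt{k_0}$, and the second otherwise. So $\sum_{e\ni v}p_e\le1/2+\eps/4$. Draw $M_2$ from Lemma~\ref{short}, independently of $M_1$. Let $M$ consist of $M_1$ and the edges of $M_2$ disjoint from it.

Properties (P1), (P2) and (P4) follow from the two lemmas and independence. The events that $v$ is covered by $M$ and by $M_2$ differ with probability at most $1/k_0+\sum_{e\ni v}(p_e-1/n)\le1/k_0+\eps/4$. This gives (P3). \qed

\section{Proof of Theorem~\ref{main1}}\label{graphsec}
We may assume that $\sum_{e\ni v}r(e)=\Delta$ for all $v$. Otherwise, take two copies of $H$, join the two copies of each deficient vertex by a $2$-edge, and repeat.

Choose a large absolute constant $C$. Then choose $\delta$ small in terms of $C$, and $\eps$ small in terms of $\delta$, and let $n$ be large. Implied constants are absolute, except that those in $O_C(\cdot)$ may depend on $C$. Let $M$ and $S$ be given by Proposition~\ref{bigprop}.

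Let $\Gamma(v)$ be the set of vertices joined to $v$ by $2$-edges, and define
\[
\sigma_v=\frac1n\sum_{\text{big }f\ni v}r(f),\qquad \beta_v=\Pr(v\in S)\le\frac{\sigma_v}2,\qquad \kappa_v=\frac1{1-\sigma_v}=\frac n{|\Gamma(v)|+1}.
\]
By (P3), we have $\pi_{uv}:=\Pr(u,v\notin S)\ge(1-\beta_u)(1-\beta_v)-\eps\ge1/5$.

We will construct weights $Y_e\ge0$ on the $2$-edges, depending on $S$ and vanishing on edges that meet $S$, such that
\begin{enumerate}[label=(Y\arabic*),itemsep=0pt]
\item $\E Y_e\ge1$ for every $2$-edge $e$;
\item $\sum_{e\ni v}Y_e\le n$ for every vertex $v$;
\item $\sum_{e\subseteq A}2Y_e\le n(|A|-1)$ for every non-empty $A\subseteq V\setminus S$.
\end{enumerate}
Given $S$, Theorem~\ref{edmonds} then provides a random matching of $2$-edges with marginals $Y_e/n$. Its union with $M$ proves Theorem~\ref{main1}. All formulas for $Y_{uv}$ below refer to outcomes with $u,v\notin S$.

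\subsection{Easy edges}
A vertex $v$ is \emph{light} if $\sigma_v<\delta$, is a \emph{hub} if $\sigma_v<2\delta$, and is \emph{heavy} if $\sigma_v>0.001$. Orient each $2$-edge from a tail $v$ to a head $u$ so that $\sigma_v\le\sigma_u$. Two kinds of edges are \emph{easy}. For both, $\pi_{uv}\ge1-(\sigma_u+\sigma_v)/2+\delta^2/5$.

The first kind has $v$ light, $u$ not light and $\sigma_u-\sigma_v\le\delta^3$. We set $Y_{uv}=1/\pi_{uv}$. This is at most $\kappa_v$ and at most $(1-\delta^4)\kappa_u$.

The second kind has no light end. For a vertex $v$, let $\Lambda_v=\sum_u\one_{u\notin S}/\pi_{uv}$, summed over its $d_v$ edges $uv$ of this kind, in either direction. Call $v$ \emph{overloaded} if $\Lambda_v>\E\Lambda_v+\delta^5n$. By (P3) and Chebyshev's inequality, this has probability $O(\eps/\delta^{10})$. We set $Y_{uv}=1$ if either end is overloaded, and $Y_{uv}=(1+\delta^5)/\pi_{uv}$ otherwise. Since $\E\Lambda_v\le(1+5\eps)d_v/(1-\beta_v)$, these edges have total weight at most $(1-\delta^4)\kappa_vd_v+2\delta^5n$ at $v$.

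Both kinds satisfy (Y1). By convexity of $1/(1-\sigma)$, they also satisfy
\begin{equation}\label{easy}
1\le Y_{uv}\le(\kappa_u+\kappa_v)/2.
\end{equation}

The other $2$-edges are \emph{hard}, and their tails are light. For a hard edge from $v$ to $u$, let $c_{vu}=1-\sigma_v/\sigma_u$, or $c_{vu}=0$ if $\sigma_u=0$. Then
\begin{equation}\label{cid}
\kappa_u-\kappa_v=\kappa_vc_{vu}(\kappa_u-1)\qquad\text{and}\qquad\kappa_v\bigl(\pi_{uv}+c_{vu}\Pr(u\in S,v\notin S)\bigr)\ge1.
\end{equation}
For the inequality, note that the bracket is at least $1-\beta_v-(1-c_{vu})\beta_u\ge1-\sigma_v$. So a hard edge can start with weight $\kappa_v$, provided that it gets an extra $\kappa_vc_{vu}\Pr(u\in S,v\notin S)$ on average.

\subsection{Allocation problems}
Let $\theta=0.999$ and $\gamma=1-1/(2\theta)$, so that $2\gamma<0.999$. Define
\[
\rho_u=\frac{\theta\sigma_u}{1-\theta\sigma_u},\qquad
\alpha_u=\begin{cases}\rho_u/(2\theta)&\text{if $u$ is heavy,}\\(\kappa_u-1)/2&\text{otherwise.}\end{cases}
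\]
Then $\rho_u\le\theta(\kappa_u-1)$, $\rho_u\le999\sigma_u$ and $\rho_u/(2\theta)\le\alpha_u\le\min(\rho_u,(\kappa_u-1)/2)$.

\begin{definition}
An \emph{allocation problem} has a finite set $I$ of items, a slack $s\ge0.2$, a parameter $\nu\in\{0,1/2\}$ and an event $\mathcal E$. Each item $i$ has a vertex $u_i$ and a weight $c_i\ge0$. The event $\mathcal E$ is either the whole space, or $\{v\notin S\}$ for a light vertex $v$ with $\sigma_v\le\sigma_{u_i}$ for all $i$. Write $D_i=c_i\one_{u_i\in S}$. A vector $B\in\mathbb R^I$ is \emph{admissible} for $S$ if
\begin{enumerate}[label=(B\arabic*),itemsep=0pt]
\item $B_i=0$ when $u_i\in S$, and $-\nu c_i\le B_i\le c_i\rho_{u_i}$ otherwise;
\item $B(I)\le s+D(I)$;
\item $\sum_i(B_i-c_i\alpha_{u_i})_+\le\gamma D(I)$.
\end{enumerate}
A \emph{solution} is a choice of an admissible $B$ for each $S$, with $\E[B_i-D_i\mid\mathcal E]=0$ for all $i$. A set $T\subseteq I$ is \emph{satisfied} if some admissible choice has $\E[B(T)-D(T)\mid\mathcal E]\ge0$.
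\end{definition}

Conditions (B2) and (B3) will lead to (Y2) and (Y3) respectively.

\begin{lemma}\label{hall}
If every set $T\subseteq I$ is satisfied, then the problem has a solution.
\end{lemma}
\begin{proof}
Fix $S$ and substitute $x_i=B_i+\nu c_i\one_{u_i\notin S}$. The constraints become $0\le x_i\le b_i$, $x(I)\le b^*$, and $x(T)\le a(T)+\gamma D(I)$ for all $T$, where $0\le a_i\le b_i$. They define $P(\phi_S)$ for the monotone submodular function
\[
\phi_S(T)=\min\bigl\{b^*,\ a(T)+\min\{\gamma D(I),\,b(T)-a(T)\}\bigr\}.
\]
The hypothesis says that the required conditional mean of $x$ lies in $P(\E[\phi_S\mid\mathcal E])$. Now apply Theorem~\ref{poly}.
\end{proof}

Fix $T\subseteq I$, and write $s_T=s+\nu c(I\setminus T)$ and $\|T\|=\sum_{i\in T}c_i\sigma_{u_i}$. Given multipliers $0\le\lambda_u\le1+\rho_u$, define
\[
\omega_u=\lambda_u\sum_{i\in T:\,u_i=u}c_i,\qquad Z=\omega(V\setminus S)-c(T).
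\]
We claim that for every $S$, some admissible $B$ has
\begin{equation}\label{key}
B(T)-D(T)\ge\min\{s_T,\,Z,\,Z/2\}.
\end{equation}
Indeed, for $u_i\notin S$, put $B_i=-\nu c_i$ outside $T$ and $B_i=\varphi c_i\rho_{u_i}$ on $T$. Let $X$ be the value of $B(T)$ at $\varphi=1$. A suitable $\varphi\in[0,1]$ gives an admissible vector with $B(T)=\min\{s_T+D(T),\,X,\,X/(2\theta)+\gamma D(T)\}$. As $X-D(T)\ge Z$ and $1-\gamma=1/(2\theta)$, this proves \eqref{key}.

In what follows, $f$ ranges over big edges. By (P1), (P2) and $|f|^{1/4}\le r(f)$, any vertex weights $\omega\ge0$ satisfy
\begin{equation}\label{var}
\Var\omega(S)\le\frac1n\sum_f\omega(f)^2+2\eps\Bigl(\sum_u\omega_u\sigma_u\Bigr)^2.
\end{equation}
The next lemma uses a quadratic minorant, as in Scarf's bound \cite{scarf}.

\begin{lemma}\label{second}
Suppose that $\|T\|\le2C$. Take $\lambda_u=1/(1-t\sigma_u)$ with $0.98\le t\le\theta$, and let
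\[
W=\sum_u\omega_u(\sigma_u-\beta_u)=\frac1n\sum_f(|f|-2)\,\omega(f).
\]
If $\frac1n\sum_f\omega(f)^2\le3.99(2t-1)^2s_TW+\eps$, then $T$ is satisfied.
\end{lemma}
\begin{proof}
Let $q_u=\Pr(u\in S\mid\mathcal E)$. For the vertex $u$ of an item, the assumption on $\mathcal E$ gives
\[
\frac{q_u}{1-q_u}\le\frac{\sigma_u}{2-\sigma_u-\min(\sigma_u,\delta)}\le\alpha_u\qquad\text{and}\qquad q_u\le\frac{\beta_u}{1-\delta}\le t\sigma_u.
\]
Suppose first that $W\le(1-\delta)s_T$. For $u_i\notin S$, put $B_i=c_iq_{u_i}/(1-q_{u_i})$ on $T$ and $B_i=-\nu c_i$ elsewhere. Then $B(T)\le W/(1-\delta)\le s_T$, so $B$ is admissible, and $\E[B(T)-D(T)\mid\mathcal E]=0$.

Otherwise, let $b=(2t-1)(1-\delta)s_T$. Then
\[
\mu:=\E Z=\sum_u\omega_u(t\sigma_u-\beta_u)\ge(2t-1)W\ge b\ge0.19,
\]
and \eqref{var} gives $\Var Z\le3.995\,b\mu$. Consider
\[
Q(z)=b-\frac{(z-\mu-2b)^2}{4(\mu+b)}.
\]
The maximum of $Q(z)-z$ is $0$, and that of $Q(z)-z/2$ is $(b-\mu)/4\le0$. So $Q(Z)\le\min\{s_T,Z,Z/2\}$. Also $\E[b-Q(Z)]=(\Var Z+4b^2)/(4(\mu+b))\le0.9995\,b$. Conditioning on $\mathcal E$ multiplies this by at most $1/(1-\delta)$, so $\E[Q(Z)\mid\mathcal E]\ge0$. Now use \eqref{key}.
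\end{proof}

For larger sets we need a tail bound.

\begin{lemma}\label{tail}
Let $C/5\le\mu\le n$, and let $\omega\ge0$ satisfy $\sum_u\omega_u\sigma_u\le1000\mu$. Let $\mathcal F$ be a set of big edges with $\omega(f)\le\mu^{0.9}$, and let $X=\sum_{f\in M\cap\mathcal F}\omega(f)$. Then $\E[X\one_{X>\E X+0.001\mu}]\le\mu^{-10}$.
\end{lemma}
\begin{proof}
Let $j=\lceil\mu^{0.05}\rceil$. Expand $X^j$ as a sum over sequences of edges, in which each term either is new or repeats an earlier one. By (P2),
\[
\E X^j\le(\E X+1000\eps\mu+j\mu^{0.9})^j\le(\E X+0.0005\mu)^j.
\]
With $a=\E X+0.001\mu=O(\mu)$, the quantity to be bounded is at most $a^{1-j}\E X^j\le a\exp(-\Omega(j))$.
\end{proof}

\subsection{Vertices that use their own slack}
For a light vertex $v$, let $\ell_v$ be the number of hubs in $\Gamma(v)$. The \emph{local problem} of $v$ has one item for each hard edge from $v$ to $u$, with vertex $u$ and weight $c_u=c_{vu}$. We identify the items with their vertices, and call this set $I_v$. We take
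\[
s=1-0.24\,\ell_v/n\ge0.76,\qquad\nu=1/2,\qquad\mathcal E=\{v\notin S\}.
\]
Call $v$ \emph{poor} if $\|I_v\|\le C$ and $\Gamma(v)$ contains a heavy vertex.

\begin{proposition}\label{local}
If $v$ is light and not poor, then its local problem has a solution.
\end{proposition}
\begin{proof}
We show that every $T\subseteq I_v$ is satisfied.

\smallskip\noindent\emph{Case 1: $\|T\|\le C/2$.}
Apply Lemma~\ref{second} with $t=\theta$. As $|f|\le3(|f|-2)$, we have $\frac1n\sum_f\omega(f)^2\le3W\max_u\omega_u$. If $v$ has no heavy neighbor, this is at most $3.01W$, while $3.99(2\theta-1)^2s_T\ge3.02$. Otherwise $\|I_v\|>C$. Then $s_T\ge C/4$, and $\omega_u\le1000$ suffices.

\smallskip\noindent\emph{Case 2: $\|T\|>C/2$, and $|f\cap T|\le0.51n$ for all $f$.}
The right side of \eqref{key} is at least $0.76-(2-Z)_+$. So it suffices to show, without conditioning, that $\E(2-Z)_+\le0.75$. Take
\[
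\lambda_u=\frac{1+0.998(\sigma_u-\beta_u)}{1-\beta_u}\le\min(1+\rho_u,\,1+2\sigma_u).
\]
Let $\mu_u=0.998c_u(\sigma_u-\beta_u)$, and regard $c_u$ and $\mu_u$ as zero outside $T$. Then $\mu:=\mu(T)=\E Z\ge0.499\|T\|$. Call $f$ \emph{significant} if $\omega(f)>\mu^{0.9}$, and let $\sum'$ denote a sum over significant edges. Such edges have $|f\cap T|\ge\mu^{0.9}/3$, so
\begin{equation}\label{csq}
\frac1n\sum\nolimits'c(f)^2\le\frac{1.001}n\sum\nolimits'(|f|-2)\,c(f)\le1.004\mu.
\end{equation}

Suppose that $\mu\le n/100$. Let $J=\sum'\omega(f)\one_{f\in M}$. Applying Lemma~\ref{tail} to the other edges, and using $(J-b)_+\le J^2/(4b)$, we get
\[
\E(2-Z)_+\le\E(J-0.998\mu)_++\mu^{-10}\le\frac{\E J^2}{3.992\mu}+\mu^{-10}.
\]
Since $\frac1n\sum'|f|^{1/4}\omega(f)=O(\mu^{1-0.675})$, property (P2) gives $\E J^2\le\frac1n\sum'\omega(f)^2+O(\mu^{0.65})$. Let $h=\omega-c$, so that $0\le h_u\le2$ and $h(T)\le4.01\mu$. Each pair of vertices lies in at most one edge, and each vertex lies in $O(n\mu^{-0.9})$ significant edges. Hence $\frac1n\sum'h(f)^2\le h(T)^2/n+O(\mu^{0.1})\le0.17\mu$. By \eqref{csq} and the triangle inequality in $\ell^2$, we get $\E J^2\le2.1\mu$. This suffices.

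Now suppose that $\mu>n/100$. By linearity and $|T|<n$, there are $O(n^{0.1})$ significant edges. By (P2), $M$ contains two of them with probability $O(n^{-1.3})$. Apply Lemma~\ref{tail} to the other edges, with the weights $\omega$ and also with their restriction to $T\setminus f$ for each significant $f$. Outside an event of probability $O(n^{-1.3})$, one of the following holds:
\begin{itemize}[itemsep=0pt]
\item $M$ has no significant edge, and $Z\ge0.999\mu$;
\item $M$ has exactly one significant edge $f$, and $Z\ge0.999\mu-\mu(f)-c(f)$.
\end{itemize}
As $Z\ge-n$ always, we obtain
\[
\E(2-Z)_+\le\frac1n\sum\nolimits'\frac{(c(f)+\mu(f))^2}{3.992\mu}+o(1).
\]
By linearity, $\sum'\mu(f)\le\mu+O(n^{0.2})$. As $\mu(f)\le0.51n$, this gives $\frac1n\sum'\mu(f)^2\le0.511\mu$. So the right side is at most $(\sqrt{1.004}+\sqrt{0.511})^2/3.992+o(1)<0.75$.

\smallskip\noindent\emph{Case 3: some $f$ has $|f\cap T|>0.51n$.}
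Take $\lambda_u=1+\rho_u$ on $f$ and $\lambda_u=0$ elsewhere. For $u\in f\cap T$ we have $\sigma_u\ge0.508+2\beta_u$ and $c_u\ge1-2\delta$, so $\omega_u(1-\beta_u)\ge2.02$. Every other edge has weight at most $1000$. By Lemma~\ref{tail} with $\mu=n$, the event that $f\notin M$ and $Z<2$ has probability $p^*\le n^{-10}$.

When $f\notin M$ and $Z\ge2$, we use \eqref{key} to get $B(T)-D(T)\ge s$. Otherwise we use $B=0$. Let $R=\Gamma(v)\setminus f$, and note that $\ell_v\le|R|$. By (P4),
\begin{align*}
\E[(B(T)-D(T))\one_{\mathcal E}]&\ge s(1-\beta_v)-\E[(1+|\Gamma(v)\cap S|)\one_{f\in M}]-np^*\\
&\ge\Bigl(1-\beta_v-\frac{0.24|R|}n\Bigr)-\Bigl(1-\sigma_v-\frac{0.4|R|}n\Bigr)-np^*\\
&=\sigma_v-\beta_v+0.16|R|/n-np^*.
\end{align*}
This is positive unless $\sigma_v=0$ and $R=\emptyset$. In that case $f$ contains all $\Delta$ neighbors of $v$, and these lie in no other big edge. So $p^*=0$, and $T$ is again satisfied.
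\end{proof}

If $v$ is light and not poor, we take a solution $B$ of its local problem and set $Y_{vu}=\kappa_v(1+B_u)$ for $u\in I_v$. By \eqref{cid}, these edges satisfy (Y1).

\subsection{Vertices that share their slack}
A poor vertex $v$ has at most $C/\delta$ vertices in $\Gamma(v)$ that are not hubs, so $\kappa_v/\ell_v\le(1+3\delta)/n$. We divide its items equally among the hubs in $\Gamma(v)$.

Let $w$ be a hub, and suppose that $\Gamma(w)$ contains $\xi n=\xi_wn$ poor vertices. The \emph{shared problem} of $w$ has an item $(v,u)$ for each poor $v\in\Gamma(w)$ and each $u\in I_v$. This item has vertex $u$ and weight $\kappa_vc_{vu}/\ell_v$. We take $s=0.22+0.75\xi$ and $\nu=0$, and $\mathcal E$ is the whole space. Sharing helps because a vertex that is often covered lies in few $2$-edges.

\begin{proposition}
The shared problem of every hub has a solution.
\end{proposition}
\begin{proof}
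Every set $T$ has $\|T\|\le2C$. Apply Lemma~\ref{second} with $t=0.98$. A vertex $u$ belongs to at most $n\min(\xi,1-\sigma_u)$ items. So $\omega_u\le\xi':=1.002\xi$ if $u$ is not heavy, and for every $u$,
\[
\omega_u\le\frac{(1+3\delta)\,\xi}{0.02+0.98\xi}\le h:=1.002(0.8+0.7\xi).
\]
If $f$ has at least two vertices that are not heavy, then $\omega(f)\le(|f|-2)(h+2\xi')$. Otherwise, $\omega(f)^2$ is at most $(h+2\xi')\omega(f)$ plus the products $\omega_u\omega_{u'}$ over ordered pairs of distinct heavy vertices of $f$. The heavy vertices have total weight $O_C(1)$, so by linearity these products sum to $O_C(1)$ over all $f$. Hence
\[
\frac1n\sum_f\omega(f)^2\le1.002(0.8+2.7\xi)W+O_C(1/n)\le3.99\cdot0.96^2\,sW+\eps.\qedhere
\]
\end{proof}

Fix a solution $B^w$. For poor $v\in\Gamma(w)$, let $U_v=\sum_u(B^w_{(v,u)}-D_{(v,u)})$ be the slack that it uses at $v$. Let $U_v=0$ for the other $v\in\Gamma(w)$. Then $\E U_v=0$ and $\sum_vU_v\le s$. For poor $v$, write $D^*_v=\sum_{u\in I_v\cap S}c_{vu}$. We have $|U_v|=O_C(1+D_v^*)/n$, and \eqref{var} gives $\E(D^*_v)^2=O_C(1)$. So $\|U_v\|_2=O_C(1/n)$.

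We now redistribute this usage along the edges at $w$. Let $a_v=0.99/n$ if $v$ is poor, $a_v=0.23/n$ if $v$ is light and not poor, and $a_v=1/n$ otherwise. Let $U'$ and $a'$ be the sums of $U_v$ and $a_v$ over $\Gamma(w)\setminus S$. Call $w$ \emph{open} if
\[
w\notin S,\qquad U'\le s+0.005\le a',\qquad D^*_v\le n^{2/3}\ \text{ for all poor }v\in\Gamma(w).
\]
We have $\E|U'-\sum_vU_v|=O_C(\sqrt\delta)$ by Cauchy-Schwarz. Also $\E a'\ge s+0.009$, and $\Var a'\le2\eps$ by (P3). By the inequalities of Markov and Chebyshev, $w$ is open with probability $1-O_C(\sqrt\delta)$.

Let $\Theta=U'/a'$ if $w$ is open, and $\Theta=0$ otherwise. For $v\in\Gamma(w)$, define the \emph{transfer}
\[
\tau^w_v=\begin{cases}a_v\Theta-U_v&\text{if $w$ is open and $v\notin S$,}\\0&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{transfer}
\Theta\le1,\qquad\sum_v\tau_v^w=0,\qquad|\tau^w_v|=O_C(n^{-1/3}).
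\end{equation}

\begin{lemma}\label{bias}
We have $\sum_v|\E\tau^w_v|=O_C(\delta^{1/4}\xi_w)$. Each term is $O_C(1/n)$, and is $O_C(\delta^{1/4}/n)$ if $v$ is light.
\end{lemma}
\begin{proof}
Since $\E U_v=0$, Cauchy-Schwarz gives $|\E[U_v\one_{w\text{ open},\,v\notin S}]|=O_C(\delta^{1/4}/n)$ for poor $v$. Summing gives $|\E[\Theta a']|=O_C(\delta^{1/4}\xi)$. As $\|\Theta\|_2=O_C(\xi)$ and $\Var a'\le2\eps$, it follows that $|\E\Theta|=O_C(\delta^{1/4}\xi)$.

It remains to bound $a_v|\Cov(\Theta,\one_{v\in S})|$. This is $O_C(1/n)$, and it is $O_C(\sqrt\delta/n)$ for light $v$. By (P3), any signed sum of the variables $\one_{v\in S}$ over $\Gamma(w)$ has variance at most $2\eps n^2$. So these terms add up to $O_C(\sqrt\eps\,\xi)$.
\end{proof}

For poor $v$ and $u\in I_v$, we set
\[
Y_{vu}=\kappa_v+\delta^{1/3}\kappa_vc_{vu}\rho_u+\sum_{\text{open hubs }w\in\Gamma(v)}B^w_{(v,u)}.
\]
The last sum contributes at least $\kappa_vc_{vu}(\beta_u-O_C(\sqrt\delta)\rho_u)$ to $\E Y_{vu}$, and the middle term makes up for the error. So (Y1) holds by \eqref{cid}.

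\subsection{Putting the weights together}
Call the weights defined so far the \emph{base} weights. They are $O(1)$. By \eqref{cid}, on every hard edge from $v$ to $u$ they satisfy
\begin{equation}\label{cap}
1/2\le Y_{vu}\le\kappa_v+0.9995(\kappa_u-\kappa_v).
\end{equation}
For each hub $w\notin S$ and each $v\in\Gamma(w)\setminus S$, we add to $Y_{vw}$ the transfer $\tau^w_v$ and the \emph{correction} $|\E\tau^w_v|/\pi_{vw}$. This preserves (Y1). Each weight changes by $o(1)$, so it stays non-negative.

\paragraph{Degree constraints.}
Let $v\notin S$. If $v$ is a hub, its own transfers $\tau^v$ add up to zero and can be ignored.

Suppose that $v$ is not light. A hard edge at $v$ comes from a tail $v'$ with $\sigma_v-\sigma_{v'}>\delta^3$, so by \eqref{cap} its base weight is at most $(1-\delta^4)\kappa_v$. With the bounds for easy edges, the base weights at $v$ sum to at most $(1-\delta^4+2\delta^5)n$. Transfers and corrections add at most $O_C(1)$.

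If $v$ is light, then every edge at $v$ not counted in $I_v$ has base weight at most $\kappa_v$. By Lemma~\ref{bias} and $\xi_v\le\ell_v/n$, the corrections at $v$ sum to $O_C(\delta^{1/4})\ell_v/n$.

If $v$ is light and not poor, then by (B2) its base weights sum to at most $\kappa_v(|\Gamma(v)|+s)\le n-0.24\ell_v/n$. The transfers add at most $0.23\ell_v/n$.

If $v$ is poor, its base weights sum to at most $\kappa_v|\Gamma(v)|+O_C(\delta^{1/3})$ plus a term $U_v$ for each open hub. The transfers replace each such term by $a_v\Theta\le0.99/n$, and $\kappa_v|\Gamma(v)|\le n-1$. So (Y2) holds in every case.

\paragraph{Set constraints.}
Since all weights are $O(1)$, we may assume that $|A|>10^4$. Let $\partial=\sum_{v\in A}\kappa_v|\Gamma(v)\setminus A|$. For $v\in A$ we have $|\Gamma(v)\cap A|\le(1-1/|A|)(|\Gamma(v)\cap A|+1)$, and so
\[
\sum_{uv\subseteq A}(\kappa_u+\kappa_v)+\Bigl(1-\frac1{|A|}\Bigr)\partial\le\Bigl(1-\frac1{|A|}\Bigr)\sum_{v\in A}\kappa_v(|\Gamma(v)|+1)=n(|A|-1).
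\]
It therefore suffices to show that
\begin{equation}\label{odd}
\sum_{uv\subseteq A}(2Y_{uv}-\kappa_u-\kappa_v)\le0.9999\,\partial.
\end{equation}

Let $m$ be the number of poor vertices in $A$. By \eqref{transfer}, the transfers of a hub $w\in A$ inside $A$ are the negative of its transfers outside $A$, so they contribute $o(1)\partial$ in total. As $\sum_{w\in A}\xi_w\le m+\partial$, the corrections and the terms with $\delta^{1/3}$ contribute $O_C(\delta^{1/4})(m+\partial)$. By \eqref{easy}, the base weights of easy edges contribute at most zero.

What remains on a hard edge from $v$ to $u$ is a weight $\kappa_v+b_{vu}$, where $b_{vu}$ is $\kappa_vB_u$ or the sum of $B^w_{(v,u)}$ over open hubs. By \eqref{cid}, it contributes
\begin{equation}\label{split}
2(b_{vu}-\kappa_vc_{vu}\alpha_u)-\kappa_vc_{vu}(\kappa_u-1-2\alpha_u).
\end{equation}
We bound the first term one allocation problem at a time.
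\begin{itemize}[itemsep=0pt]
\item By (B3), the local problem of $v\in A$ contributes at most $2\gamma\kappa_v|\Gamma(v)\cap S|$.
\item By (B3), an open hub $w\in A$ contributes at most $2\gamma\kappa_vD^*_v/\ell_v$ for each poor $v\in\Gamma(w)$. For $v\in A$, these terms sum over $w$ to at most $2\gamma\kappa_v|\Gamma(v)\cap S|$. For $v\notin A$, each term is $o(1)$.
\item By (B1), an open hub $w\notin A$ contributes $O_C(1/n)$ for each poor $v\in\Gamma(w)\cap A$.
\end{itemize}
As $A\cap S=\emptyset$, the total is at most $(2\gamma+o(1))\partial$.

The quantity subtracted in \eqref{split} is non-negative, and it is at least $10^{-10}$ when $u$ is heavy. All but at most $\partial$ of the poor vertices in $A$ have a heavy neighbor in $A$. So the left side of \eqref{odd} is at most
\[
(2\gamma+o(1))\partial+O_C(\delta^{1/4})(m+\partial)-10^{-10}(m-\partial)_+\le0.9999\,\partial.
\]
This proves (Y3), and with it Theorem~\ref{main1}. \qed

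\section{Proof of Theorem~\ref{main2}}\label{intsec}
We color the edges with $n$ colors, roughly in decreasing order of size. A color is \emph{available} for $e$ if it does not yet appear on $N(e)$. To create repeated colors on $N(e)$, we color a few edges early by the naive coloring procedure of \cite{mr}.

Fix a constant $R$ which is large in terms of $\eps$. Define
\[
R_0=n^{0.45},\qquad\lambda_j=R_j^{-1/100},\qquad R_{j+1}=(1-\lambda_j)R_j,
\]
and let $J$ be the first index with $R_{J+1}\le R$. For $0\le j\le J$, \emph{layer $j$} consists of the edges with $R_{j+1}<r(e)\le R_j$. Layer $-1$ consists of the edges with $r(e)>R_0$. Let $N_j(e)$ be the part of $N(e)$ in layer $j$. If $e$ is in layer $j-1$, $j$ or $j+1$ and $j\ge1$, then $|N_j(e)|\le2n$.

Each layer $j\ge1$ is first \emph{seeded} with a partial coloring, and every layer is later \emph{finished}. The order is: finish $-1$, seed $1$, finish $0$, seed $2$, finish $1$, and so on, until layer $J$ is finished. We reserve a set $P$ of $\lfloor n/\sqrt R\rfloor$ colors, which layers with $R_j\le R^{10}$ may not use.

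For each edge $e$, pair up as many of its neighbors of size $|e|$ as possible, so that the two edges in each pair are disjoint. Call this set of pairs $\Pi(e)$.

\paragraph{Seeding a layer.}
\begin{lemma}\label{seed}
Let $\eta=\lambda_j/100$. Layer $j$ can be seeded so that the following hold.
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item Let $e$ be in layer $j-1$, $j$ or $j+1$. Let $X$ be $N_j(e)$, or its set of edges smaller than $e$, or its set of edges used in $\Pi(e)$. Then at most $2\eta|X|+\log^2n$ edges of $X$ are colored.
\item If $e$ is in layer $j$ or $j+1$ and $|N_j(e)|\ge n/4$, then at least $\lambda_j^3n$ colors appear twice on $N_j(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge of layer $j$ has at most $(R_j+1)\Delta/R_{j-1}\le(1-0.9\lambda_j)n$ neighbors in finished layers. By (S1), it has at most $0.05\lambda_jn$ colored neighbors in layer $j-1$. So it has at least $\lambda_jn/2$ available colors that it may use. Independently with probability $\eta$, each edge $g$ of the layer picks one of these uniformly. It keeps the color unless a neighbor picks the same one. The probability $p_g(c)$ that $g$ picks $c$ is at most $1/(50n)$. By the Chernoff bound, each requirement in (S1) fails with probability $\exp(-\Omega(\log^2n))$.

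For (S2), first reveal the choices on $N_j(e)$. Call a color \emph{promising} if exactly two edges of $N_j(e)$ pick it and they are disjoint. By Cauchy-Schwarz,
\[
\sum_c\sum_{g,g'\in N_j(e)}p_g(c)p_{g'}(c)\ge\eta^2n/16.
\]
Each $g$ meets at most $2n/R_j+R_j^2\le\eta n/4$ edges of $N_j(e)$, so the terms with $g\cap g'\ne\emptyset$ contribute at most $\eta^2n/100$. The other edges of $N_j(e)$ all avoid a given color with probability at least $0.96$. Hence the expected number of promising colors is at least $\eta^2n/40$. By McDiarmid's inequality there are at least $\eta^2n/50$, with probability $1-\exp(-\Omega(\eta^4n))$.

Now reveal the other choices. Each edge spoils at most one promising color, and the expected number of edges that spoil a given one is at most $4n/(50n)$. By the Chernoff bound, at least $\eta^2n/100\ge\lambda_j^3n$ promising colors survive, with probability $1-\exp(-\Omega(\eta^2n))$.

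Each bad event is mutually independent of all but $n^{O(1)}$ others, so the Local Lemma applies.
\end{proof}

\paragraph{Finishing layers $-1$, $0$ and $1$.}
We color one size $k=r+1\ge n^{0.44}$ at a time, in decreasing order. Let $e$ be an uncolored $k$-edge, with $a$ neighbors of size $k$ and $b$ larger neighbors. Let $X$ be its set of smaller neighbors in seeded layers, and suppose that $x$ of them are colored.

With $\lambda=\lambda_2$, each $g\in X$ has $r(g)\ge(1-4\lambda)k$. By (S1) and $\lambda\log^2n=o(1)$,
\[
x\le\min(|X|,\ |X|/2+2\log^2n)\le(1-4\lambda)|X|+1/4.
\]
Since $H$ is $\Delta$-bounded, we also have $ra+kb+(1-4\lambda)k|X|\le k(\Delta-r)$. Writing $h=a-kr$, we get
\begin{equation}\label{save}
a+b+x+1-n\le h/k+1/4.
\end{equation}

A family of pairwise intersecting $k$-edges has at most $kr+1$ members. This is clear if no vertex lies in more than $k$ of them. Otherwise that vertex lies in all of them, by linearity, and there are at most $\Delta/r\le kr$. Applying this to $e$ and its unpaired neighbors of size $k$ gives $|\Pi(e)|\ge h/2$.

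Consider the line graph of the uncolored $k$-edges, where $L(e)$ is the list of available colors. Repeatedly remove any edge with $\deg(e)<|L(e)|$; these edges can be colored greedily at the end. If $e$ remains, then $\deg(e)+1-|L(e)|\ge1$. By \eqref{save}, it follows that $h\ge3k/4$, that $\deg(e)+1-|L(e)|\le2h/k$, and that at most $2h/k$ neighbors of $e$ were removed.

By (S1), at least $h/3$ pairs of $\Pi(e)$ then remain intact. A clique misses an edge from each of them, so $\deg(e)+1-\omega(e)\ge h/3$. All degrees in the remaining graph lie between $k/4$ and $2n$. So Theorem~\ref{kp} colors this graph.

\paragraph{Finishing a layer $j\ge2$.}
We color greedily in decreasing order of size. Consider an edge $e$ with $r=r(e)$, and recall that $\sum_{g\in N(e)}r(g)/r\le n+n/r$. In this sum, a neighbor at least as large as $e$ counts at least $1$. A neighbor in a layer $i\le j-2$ counts at least $1+\lambda_{j-1}$; let $n'$ be the number of these. A smaller neighbor in layer $j$ or $j+1$ counts at least $1/2$. So by (S1), the number of colored neighbors of $e$ is at most
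\[
n+n/r+2\log^2n-\lambda_{j-1}n'.
\]
If $n'\ge n/4$, this leaves at least $\lambda_j^3n/2$ available colors. If $|N_{j-1}(e)|\ge n/4$ or $|N_j(e)|\ge n/4$, the same follows from (S2). Otherwise, $e$ has at most $0.8n$ colored neighbors. Since $\lambda_j^3n/2>|P|$ when $R_j\le R^{10}$, we can always color $e$.

\paragraph{The remaining edges.}
Every uncolored edge now has $r(e)\le R$, and every colored edge has $r(e)>R/2$. The uncolored edges with $r(e)\ge R^{2/3}$ form a hypergraph with degrees at most $n/R^{2/3}$. Colors from $P$ appear only on edges with $r(g)>R^{10}/2$, so each of these edges has at least $|P|/2$ available colors in $P$. By Theorem~\ref{kahn}, we can color them from $P$.

An edge with $r(e)<R^{2/3}$ now has at least $n-|P|-4R^{-1/3}n\ge(1-\eps/2)n$ available colors. As all degrees are at most $(1-\eps)\Delta$, Theorem~\ref{kahn} colors these edges too. This proves Theorem~\ref{main2}. \qed

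\end{document}
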